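# A short proof of the inviscid limit for 2D Navier–Stokes over a rough wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard-Varet, Lacave, Nguyen and Rousset proved that two-dimensional Navier–Stokes flow with Navier slip over the wall $x_2=\varepsilon^{1+\alpha}\eta(x_1/\varepsilon)$ converges, with explicit rates, to Euler flow over a flat wall when $\varepsilon^{N_1}\lesssim\nu\lesssim\varepsilon^7$. We give a short proof that needs no boundary layer expansion, no Lipschitz bound on the viscous flow and no higher order energy estimate. It gives the same rates for all $0<\nu\lesssim\varepsilon^5$.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. Fix $\alpha\in(0,1]$, $T_0>0$ and a positive function $\eta\in C^\infty(\mathbb T)$. For $1/\varepsilon\in\mathbb N$ put
$$
h(x_1)=\varepsilon^{1+\alpha}\eta(x_1/\varepsilon),\qquad d(x)=x_2-h(x_1),\qquad \Omega=\{x\in\mathbb T\times\mathbb R: d(x)>0\}.
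$$
Thus $\Omega\subset\Omega^0:=\mathbb T\times(0,\infty)$. On $\Gamma=\partial\Omega$, the inward unit normal is $n=\nabla d/|\nabla d|$ and the unit tangent is $\tau=(n_2,-n_1)$. We write $V^\perp=(-V_2,V_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}V=\partial_1V_2-\partial_2V_1$. Norms $\|\cdot\|_m$ and unmarked integrals are taken over $\Omega$.

Let $f\in C^\infty(\mathbb R;H^\infty(\Omega^0))$ vanish for $t<0$. Let $u=u^{\nu,\varepsilon}\in C^\infty(\mathbb R;H^\infty(\Omega))$ be the solution, vanishing for $t<0$, of
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p-\nu\Delta u=f,\qquad \operatorname{div}u=0 &&\text{in }\Omega,\\
&u\cdot n=0,\qquad 2D(u)n\cdot\tau+\lambda\,u\cdot\tau=0&&\text{on }\Gamma,
\end{aligned}
$$
where $D(u)=\frac12(\nabla u+\nabla u^T)$ and $\lambda$ is a friction function. Let $u^0\in C^\infty(\mathbb R;H^\infty(\Omega^0))$ be the solution, vanishing for $t<0$, of
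$$
\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=f,\qquad \operatorname{div}u^0=0\quad\text{in }\Omega^0,\qquad u^0_2|_{x_2=0}=0 .
$$
As in [GLNR], these solutions are part of the setting. The smoothness of $u$ serves only to justify computations. We measure errors by
$$
\mathcal N(V)=\sup_{0\le t\le T_0}\Big(\varepsilon^{-1/2}\|V(t)\|_2+\|V(t)\|_\infty+\varepsilon\|\operatorname{curl}V(t)\|_\infty\Big).
$$

### Previous results

In a fixed smooth domain, the inviscid limit with Navier conditions is due to Clopeau, Mikelić and Robert [CMR]. See [LNP, Ke] for extensions and [DW, D] for recent results on strong convergence of the vorticity. These results are not uniform over the domains above, whose curvature has size $\varepsilon^{\alpha-1}$.

The joint limit was obtained by Gérard-Varet, Lacave, Nguyen and Rousset. In [GLNR, Proposition 1.1] they construct an approximate Euler solution $u^{\rm app}=u^0+u^{\rm app}_{\rm in}+u^{\rm app}_{\rm bl}$ in $\Omega$. Its listed properties include, uniformly on $[0,T_0]$,
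$$
\begin{gathered}
\|u^{\rm app}_{\rm in}\|_2+\|u^{\rm app}_{\rm in}\|_\infty+\|\nabla u^{\rm app}_{\rm in}\|_\infty\lesssim\varepsilon^{1+\alpha},\\
\varepsilon^{-1/2}\|u^{\rm app}_{\rm bl}\|_2+\|u^{\rm app}_{\rm bl}\|_\infty+\varepsilon\|\nabla u^{\rm app}_{\rm bl}\|_\infty\lesssim\varepsilon^\alpha .
\end{gathered}\tag{1}
$$
Their main theorem is the following.

**Theorem A** ([GLNR, Theorem 1.4]). *Let $1/\alpha$ and $N_1$ be positive integers, and let $u^{\rm app}$ be as above. If $\varepsilon$ is small enough, $\varepsilon^{N_1}\lesssim\nu\lesssim\varepsilon^7$ and $|\lambda|_{C^2}\lesssim\varepsilon^{\alpha-1}$, then $\mathcal N(u-u^{\rm app})\lesssim\varepsilon^\alpha$.*

To my knowledge, this is the best previous result on the problem and its original proof is the only one available.

### What is new

We compare $u$ directly with $u^0$.

**Theorem 1.** *For every $K>0$ there are $\varepsilon_0,C>0$, depending only on $\alpha,\eta,f,T_0,K$, such that if*
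$$
\varepsilon\le\varepsilon_0,\qquad 0<\nu\le K\varepsilon^5,\qquad \sup|\lambda|\le K\varepsilon^{\alpha-1},
$$
*then $\mathcal N(u-u^0)\le C\varepsilon^\alpha$.*

**Theorem 1 implies Theorem A.** The hypotheses of Theorem A imply those of Theorem 1. Any field $u^{\rm app}$ satisfying (1) has $\mathcal N(u^{\rm app}-u^0)\lesssim\varepsilon^\alpha$. The triangle inequality gives the conclusion. ∎

Here (1) enters only as part of the hypothesis of Theorem A. We never use the construction of $u^{\rm app}$ or the equation it solves, and the proof of Theorem 1 uses no result of [GLNR].

Theorem 1 replaces $\varepsilon^7$ by $\varepsilon^5$. It also removes the lower bound on $\nu$, the bounds on derivatives of $\lambda$, and the condition $1/\alpha\in\mathbb N$. We do not claim that the exponent $5$ is optimal. The main point is the proof, which is simpler for two reasons.

1. **No expansion is needed.** The difference $\operatorname{curl}u-\operatorname{curl}u^0$ solves a transport–diffusion equation with no singular source. One explicit corrector, which need not be nearly curl-free, then suffices for the energy estimate. This replaces the hierarchy of cell problems and linearized Euler problems in [GLNR, §2].

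2. **No Lipschitz bound is needed.** The weighted vorticity estimate of [GLNR] requires control of $\|\nabla u\|_\infty$. This leads to time-differentiated energy estimates, an $H^3$ bound and logarithmic Littlewood–Paley inequalities [GLNR, §3.4 and Appendices B, C]. We control the vorticity leaving the wall by a Hölder bound on $u$, which follows at each fixed time from sup bounds on $u$ and its curl.

Beyond calculus, we use only the maximum principle, Gronwall's lemma, Sobolev embeddings and the classical local $W^{2,m}$ estimate on a half-disc.

**Credit.** From [GLNR] we keep the idea of coupling an energy estimate in rotational form with a vorticity estimate whose weight vanishes on the wall. The boundary identity for the vorticity, and its use with the maximum principle, go back to [CMR]. The corrector is of Kato's type [Ka]. Step 3 below is a renormalization in the sense of [DL]; Demmel [D, Lemma 4.1] combines such a renormalization with a boundary cutoff and a Hölder bound on the normal velocity in a fixed domain. Our convex function $\beta$ is the pseudo-Huber function of robust statistics.

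From now on, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\alpha,\eta,f,T_0,K$. In particular, each derivative of $u^0$ is $\lesssim1$ in $L^2\cap L^\infty$ on $[0,T_0]$.

## 2. Two elliptic lemmas

The first lemma is ordinary boundary regularity at scale $\varepsilon$, where the wall is uniformly smooth. We use the following form of [GT, Theorem 9.13]. Let $B_2^+\subset B_3^+$ be concentric half-discs of radii $2$ and $3$, and let $1<m<\infty$. Let $L=a^{ij}\partial_i\partial_j+a^i\partial_i$ be uniformly elliptic with $C^1$ coefficients. If $Q\in W^{2,m}(B_3^+)$ vanishes on the flat side, then
$$
\|Q\|_{W^{2,m}(B_2^+)}\le C\big(\|Q\|_{L^m(B_3^+)}+\|LQ\|_{L^m(B_3^+)}\big). \tag{2}
$$
The constant depends only on $m$, the ellipticity constant and the $C^1$ norms of the coefficients.

**Lemma 2.** *Let $0<\theta<1$, and let $q\in C^2(\overline\Omega)$ vanish on $\Gamma$. If $x,x'\in\{0\le d\le\varepsilon\}$ and $x_1=x_1'$, then*
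$$
|\nabla q(x)-\nabla q(x')|\le C(\theta,\eta)\big(\|\nabla q\|_\infty+\varepsilon\|\Delta q\|_\infty\big)\Big(\frac{|x-x'|}{\varepsilon}\Big)^\theta .
$$

*Proof.* For $y_2\ge0$ set
$$
X(y)=(\varepsilon y_1,\;h(\varepsilon y_1)+\varepsilon y_2),\qquad Q=\varepsilon^{-1}q\circ X,\qquad c(y_1)=\varepsilon^\alpha\eta'(y_1).
$$
Then
$$
(\nabla q)\circ X=\big((\partial_1-c\partial_2)Q,\ \partial_2Q\big),\qquad
\varepsilon(\Delta q)\circ X=(\partial_1-c\partial_2)^2Q+\partial_2^2Q=:LQ .
$$
The operator $L$ is elliptic with smooth bounded coefficients, uniformly in $\varepsilon\le1$. Also $|Q(y)|\le y_2\|\nabla q\|_\infty$.

Apply (2) on the half-discs centred at $(x_1/\varepsilon,0)$, with $m=2/(1-\theta)$. Morrey's embedding $W^{2,m}\subset C^{1,\theta}$ gives
$$
\|Q\|_{C^{1,\theta}(B_2^+)}\le C(\theta,\eta)\big(\|\nabla q\|_\infty+\varepsilon\|\Delta q\|_\infty\big).
$$
The claim follows because $c$ is constant on vertical lines. ∎

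The second lemma is a local Biot–Savart bound in a flat half-plane.

**Lemma 3.** *Let $P=\{x\in\mathbb R^2:x_2>h_*\}$, where $h_*\in\mathbb R$, and let $\phi\in C^2(\overline P)$. For $x\in P$, with an absolute constant,*
$$
|\nabla\phi(x)|\lesssim\frac{\sup_{\partial P}|\phi|}{x_2-h_*}+\int_{P\cap B_{1/2}(x)}\Big(\frac{|\Delta\phi(y)|}{|x-y|}+|\nabla\phi(y)|\Big)\,dy .
$$

*Proof.* We may assume $h_*=0$. Let $G$ be $\frac1{2\pi}\log|y|$ times a smooth cutoff supported in $B_{1/2}(0)$ and equal to $1$ near $0$. Then $\Delta G=\delta_0-k$ with $k\in C_c^\infty(B_{1/2}(0))$, and
$$
|\nabla G(y)|\lesssim|y|^{-1},\qquad |\nabla^2G(y)|+|k(y)|\lesssim|y|^{-2}.
$$

Let $S$ be the extension of $\phi$ that is odd in $y_2$. It jumps by $2\phi(y_1,0)$ across $\partial P$, while its classical normal derivative does not jump. Let $\mu$ be the measure $2\phi(y_1,0)\,dy_1$ on $\partial P$, and let braces denote classical derivatives off $\partial P$. In the sense of distributions,
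$$
\nabla S=\{\nabla S\}+\mu e_2,\qquad \Delta S=\{\Delta S\}+\partial_2\mu .
$$
Since $G$ and $k$ have compact support, $S=G*\Delta S+k*S$. Therefore
$$
\nabla S=\nabla G*\{\Delta S\}+k*\{\nabla S\}+(\partial_2\nabla G+ke_2)*\mu .
$$
All terms are continuous in $P$, so we may evaluate at $x$. The first two terms are bounded by the integral in the statement, because reflecting a point of the lower half-plane brings it closer to $x$. The last is at most
$$
C\sup_{\partial P}|\phi|\int_{\mathbb R}\frac{ds}{s^2+x_2^2}=\frac{C\pi}{x_2}\sup_{\partial P}|\phi| .\qquad ∎
$$

## 3. Proof of Theorem 1

Put
$$
z=u-u^0,\qquad \omega=\operatorname{curl}u,\qquad \omega^0=\operatorname{curl}u^0,\qquad w=\omega-\omega^0 .
$$

**The corrector.** The fields $u$ and $u^0$ are divergence free and tangent to their respective walls. Hence the function
$$
\phi(t,x)=\int_0^{x_2}u_1^0(t,x_1,s)\,ds-\int_{h(x_1)}^{x_2}u_1(t,x_1,s)\,ds
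$$
satisfies $\nabla^\perp\phi=z$ and $\Delta\phi=w$. On $\Gamma$ it equals
$$
g(t,x_1)=\int_0^{h(x_1)}u_1^0(t,x_1,s)\,ds .
$$
Since $|h^{(j)}|\lesssim\varepsilon^{1+\alpha-j}$, we have $|\partial_t^i\partial_1^jg|\lesssim\varepsilon^{1+\alpha-j}$ for $i\le1$ and $j\le2$. Define
$$
b=\nabla^\perp\big(ge^{-d/\varepsilon}\big),\qquad q=\phi-ge^{-d/\varepsilon},\qquad v=\nabla^\perp q=z-b .
$$
Then $q=0$ on $\Gamma$, so $v$ is divergence free and tangent to $\Gamma$. Differentiation gives $|b|+|\partial_tb|+\varepsilon|\nabla b|\lesssim\varepsilon^\alpha e^{-d/\varepsilon}$, and so
$$
\|b\|_m+\|\partial_tb\|_m+\varepsilon\|\nabla b\|_m\lesssim\varepsilon^{\alpha+1/m},\qquad m=2,\infty. \tag{3}
$$
At $t=0$, both $v$ and $w$ vanish.

**Parameters.** We choose a bootstrap level, a layer thickness and a Hölder exponent:
$$
\sigma=\varepsilon^{3\alpha/4},\qquad \ell=\varepsilon^{3-\alpha/4},\qquad \theta=1-\alpha/8 .
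$$
Note that $\varepsilon^\alpha\le\sigma\le1$ and $\ell\le\varepsilon$. Each of $\ell$, $\nu/\ell$ and $\sigma(\ell/\varepsilon)^\theta$ is $\lesssim\varepsilon^{2+\alpha/4}$. For the last one, use $(2-\alpha/4)\theta\ge2-\alpha/2$. Consequently
$$
\sigma\varepsilon^{\alpha-1}\Big(\ell+\frac\nu\ell+\sigma\Big(\frac\ell\varepsilon\Big)^\theta\Big)\lesssim\varepsilon^{1+2\alpha}. \tag{4}
$$

**The bootstrap hypothesis.** By continuity, there is a largest $T\in(0,T_0]$ such that
$$
\|v(t)\|_\infty\le\sigma\qquad\text{for }0\le t\le T. \tag{5}
$$
We work on $[0,T]$, with constants independent of $T$, and improve (5) to $\|v\|_\infty\lesssim\varepsilon^\alpha$. By (3) and (5), $\|z\|_\infty+\|u\|_\infty\lesssim1$.

### Step 1. The maximum principle

Let $\kappa=h''/(1+h'^2)^{3/2}$, so that $\partial_\tau n=-\kappa\tau$. Differentiating $u\cdot n=0$ along $\Gamma$ gives $\partial_\tau u\cdot n=\kappa\,u\cdot\tau$. Moreover,
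$$
\omega=\partial_\tau u\cdot n-\partial_nu\cdot\tau,\qquad 2D(u)n\cdot\tau=\partial_\tau u\cdot n+\partial_nu\cdot\tau .
$$
The Navier condition therefore reads $\omega=(2\kappa+\lambda)\,u\cdot\tau$. In particular, $|\omega|+|w|\lesssim\varepsilon^{\alpha-1}$ on $\Gamma$.

Subtracting the two vorticity equations gives
$$
(\partial_t+u\cdot\nabla-\nu\Delta)w=F:=-z\cdot\nabla\omega^0+\nu\Delta\omega^0 . \tag{6}
$$
By (3) and (5),
$$
\|F\|_\infty\lesssim1,\qquad \|F\|_2^2\lesssim\|v\|_2^2+\varepsilon^{1+2\alpha}. \tag{7}
$$
We have $w(0)=0$. Also $w\to0$ as $x_2\to\infty$, uniformly on $[0,T]$, because $w\in C([0,T];H^2)$. The maximum principle yields
$$
\|w(t)\|_\infty\le\sup_{[0,T]\times\Gamma}|w|+\int_0^t\|F\|_\infty\,ds\lesssim\varepsilon^{\alpha-1}. \tag{8}
$$

### Step 2. The normal velocity is small near the wall

By (3) and (8), $\Delta q=w-\operatorname{curl}b$ satisfies $\varepsilon\|\Delta q\|_\infty\lesssim\varepsilon^\alpha$. Lemma 2 gives a constant $C_0\lesssim1$ such that
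$$
|v(x)-v(x')|\le C_0\big(\|v\|_\infty+\varepsilon^\alpha\big)\Big(\frac{|x-x'|}{\varepsilon}\Big)^\theta
\qquad\text{if }x,x'\in\{0\le d\le\varepsilon\},\ x_1=x_1'. \tag{9}
$$
The field $u-v=u^0+b$ has gradient $\lesssim\varepsilon^{\alpha-1}$. Hence (5) and (9) give $|u(x)-u(x')|\lesssim\sigma(|x-x'|/\varepsilon)^\theta$ for the same pairs of points.

The vector $\nabla d$ is bounded and constant on vertical lines, and $u\cdot\nabla d=0$ on $\Gamma$. Taking $x'\in\Gamma$, we obtain
$$
|u\cdot\nabla d|\lesssim\sigma(\ell/\varepsilon)^\theta\qquad\text{in the layer }\Sigma=\{0<d<\ell\}. \tag{10}
$$

### Step 3. Little vorticity leaves the wall

We measure $w$ by a convex function that is quadratic below the level $\sigma$ and linear above it:
$$
\beta(s)=\sigma\big(\sqrt{\sigma^2+s^2}-\sigma\big).
$$
It satisfies $\beta(0)=\beta'(0)=0$, $0<\beta''\le1$ and $0\le\beta(s)\le\sigma|s|$. Consequently $\beta'(s)^2=2\int_0^s\beta'\beta''\le2\beta(s)$.

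The identity $s^2=2\beta+\beta^2/\sigma^2$ gives $|s|\le\sqrt{2\beta}+\beta/\sigma$. Hence we have the Young-type inequality
$$
a|s|\le a^2+2\beta(s)\qquad\text{for }0\le a\le\sigma,\ s\in\mathbb R. \tag{11}
$$

Put $\rho=\beta(w)$. Since $w\in H^2(\Omega)$ and $\beta''\le1$, we have $\rho\in W^{2,1}(\Omega)$. By (6),
$$
(\partial_t+u\cdot\nabla-\nu\Delta)\rho=\beta'(w)F-\nu\beta''(w)|\nabla w|^2\le\rho+\tfrac12F^2 .
$$
Fix a smooth $\zeta_0:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Multiply by $\zeta=\zeta_0(d/\ell)$ and integrate by parts. There are no boundary terms, so
$$
\frac{d}{dt}\int\zeta\rho\le\int\rho+\tfrac12\|F\|_2^2+\int_\Sigma\rho\,\big(u\cdot\nabla\zeta+\nu\Delta\zeta\big).
$$
The layer $\Sigma$ has area $\ell$. In it, (8), (10) and $|\Delta d|\lesssim\varepsilon^{\alpha-1}\le\ell^{-1}$ give
$$
\rho\lesssim\sigma\varepsilon^{\alpha-1},\qquad |u\cdot\nabla\zeta|\lesssim\ell^{-1}\sigma(\ell/\varepsilon)^\theta,\qquad |\Delta\zeta|\lesssim\ell^{-2}.
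$$
By (4), both $\int_\Sigma\rho$ and $\int_\Sigma\rho\,|u\cdot\nabla\zeta+\nu\Delta\zeta|$ are therefore $\lesssim\varepsilon^{1+2\alpha}$. Set
$$
E(t)=\|v\|_2^2+\int\zeta\rho .
$$
Using (7), we have shown that
$$
\int\rho\lesssim E+\varepsilon^{1+2\alpha},\qquad \frac{d}{dt}\int\zeta\rho\lesssim E+\varepsilon^{1+2\alpha}. \tag{12}
$$

### Step 4. The energy estimate

Write $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$, and likewise for $u^0$. Also $\Delta u=\nabla^\perp\omega$. Subtracting the momentum equations gives
$$
\partial_tv+\nabla\Pi=-wu^\perp-(\omega^0z^\perp+\partial_tb)+\nu\nabla^\perp\omega,
$$
where $\Pi=p-p^0+\frac12(|u|^2-|u^0|^2)$. Take the $L^2$ product with $v$.

The pressure term vanishes, because $\nabla\Pi\in L^2$ by the equation and $v$ is divergence free and tangent to $\Gamma$. There is no contribution from infinity. Indeed, $v_2=\partial_1q$ has mean zero on each circle $\{x_2=R\}$ above the wall. By Poincaré's inequality, the flux $\int_{x_2=R}\Pi v_2$ is bounded in absolute value by $\int_{x_2=R}(|\nabla\Pi|^2+|v|^2)$, which tends to $0$ along a sequence $R\to\infty$.

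For the first term on the right, (5) allows us to apply (11) with $a=|v|$:
$$
\Big|\int wu^\perp\cdot v\Big|\lesssim\int|v||w|\le\|v\|_2^2+2\int\rho .
$$
For the second term, (3) gives
$$
\Big|\int(\omega^0z^\perp+\partial_tb)\cdot v\Big|\lesssim\|v\|_2^2+\varepsilon^{1+2\alpha}.
$$
For the viscous term, $\operatorname{curl}v=\omega-(\omega^0+\operatorname{curl}b)$ implies $-\omega\operatorname{curl}v\le\frac14(\omega^0+\operatorname{curl}b)^2$. By (3), (5) and (8),
$$
\nu\int\nabla^\perp\omega\cdot v=-\nu\int\omega\operatorname{curl}v+\nu\int_\Gamma\omega\,v\cdot\tau
\lesssim\nu\big(1+\varepsilon^{2\alpha-1}+\sigma\varepsilon^{\alpha-1}\big)\lesssim\frac\nu\varepsilon\lesssim\varepsilon^{1+2\alpha}.
$$

Together with (12), these bounds give $E'\lesssim E+\varepsilon^{1+2\alpha}$. Since $E(0)=0$, Gronwall's lemma gives $E\lesssim\varepsilon^{1+2\alpha}$. By (3) and (12),
$$
\|z\|_2^2+\int\rho\lesssim\varepsilon^{1+2\alpha}\qquad\text{on }[0,T]. \tag{13}
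$$

### Step 5. The uniform bound

Fix $t\in[0,T]$, and view all functions as $1$-periodic in $x_1\in\mathbb R$. Let $h_*=\max h\lesssim\varepsilon^{1+\alpha}$. We apply Lemma 3 to $\phi$ in the half-plane $P=\{x_2>h_*\}$, which lies above the roughness. Integrating vertically from $\Gamma$ gives
$$
\sup_{\partial P}|\phi|\le\sup|g|+h_*\|z\|_\infty\lesssim\varepsilon^{1+\alpha}.
$$

Let $x\in P$ and $U=P\cap B_{1/2}(x)$. This set lies within one period, so $\int_U|\nabla\phi|\lesssim\|z\|_2\lesssim\varepsilon^\alpha$ by (13).

We split the vorticity integral at $|x-y|=\varepsilon$. On the inner part we use (8). On the outer part we use (11) with $a=\varepsilon^{1+\alpha}/|x-y|\le\varepsilon^\alpha\le\sigma$. By (13),
$$
\int_U\frac{|w(y)|}{|x-y|}\,dy\lesssim\varepsilon\|w\|_\infty+\varepsilon^{-1-\alpha}\Big(\varepsilon^{2+2\alpha}\log\frac1\varepsilon+\int\rho\Big)\lesssim\varepsilon^\alpha .
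$$
Lemma 3 and (3) now give
$$
|v(x)|\le|\nabla\phi(x)|+|b(x)|\lesssim\varepsilon^\alpha+\frac{\varepsilon^{1+\alpha}}{x_2-h_*}\qquad\text{for }x\in P. \tag{14}
$$

The Hölder estimate (9) carries this bound down to the wall. Fix $r\in(0,1]$, independent of $\varepsilon$, with $C_0r^\theta\le\frac12$. For small $\varepsilon$ we have $h_*\le r\varepsilon/2$.

If $d(x)\ge r\varepsilon$, then $x_2-h_*\ge r\varepsilon/2$, and (14) gives $|v(x)|\le C_1\varepsilon^\alpha$ with $C_1\lesssim1$. If $d(x)<r\varepsilon$, we apply (9) to $x$ and the point $x'$ above it with $d(x')=r\varepsilon$. Together the two cases give
$$
\|v\|_\infty\le C_1\varepsilon^\alpha+\tfrac12\big(\|v\|_\infty+\varepsilon^\alpha\big),
$$
that is,
$$
\|v(t)\|_\infty\le(2C_1+1)\,\varepsilon^\alpha\qquad\text{on }[0,T]. \tag{15}
$$

### Conclusion

Since $\varepsilon^\alpha/\sigma=\varepsilon^{\alpha/4}$, the right side of (15) is at most $\sigma/2$ when $\varepsilon_0$ is small enough. By continuity and the maximality of $T$, we have $T=T_0$. The estimates (13), (15), (3) and (8) then give, on $[0,T_0]$,
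$$
\|u-u^0\|_2\lesssim\varepsilon^{\alpha+1/2},\qquad \|u-u^0\|_\infty\lesssim\varepsilon^\alpha,\qquad \|\operatorname{curl}(u-u^0)\|_\infty\lesssim\varepsilon^{\alpha-1}.
$$
This proves Theorem 1, and with it Theorem A. ∎
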